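\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1~}}

\begin{document}

\title{Fault-Tolerant Spanners for Doubling Metrics: The Complete Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012 Solomon \cite{Sol12} constructed, for any $n$-point doubling metric, a $k$-fault-tolerant ($k$-FT) $(1+\eps)$-spanner with degree $O(k^2)$, hop-diameter $O(\log n)$ and lightness $O(k^2\log n)$. He noted that the construction gives no complete tradeoff between these parameters. In STOC'14 \cite{Sol14} he reduced the degree to $O(k)$ and the lightness to $O(k^2+k\log n)$. In FOCS'23 Le, Solomon and Than \cite{LST23} obtained degree $O(k)$ and lightness $O(k^2)$, with no bound on the diameter.

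We determine the entire tradeoff up to constant factors, and find that the costs of fault-tolerance and of small diameter \emph{add} rather than multiply. For all $1\le k\le n-2$ and $2\le h\le n$, we build in $O(n\log n+kn)$ time a $k$-FT $(1+\eps)$-spanner with diameter $O(h)$, degree $O(k+n^{1/h})$, $O(n(k+\alpha_h(n)))$ edges and lightness $O(k^2+\psi(h))$. Here $\psi(h)=hn^{1/h}$ for $h\le\log n$, and $\psi(h)=\log n/\log(2h/\log n)$ otherwise. The degree, size and lightness all match lower bounds for diameter $h$. In particular, degree $O(k)$ can be combined with diameter $O(\log n)$ and lightness $O(k^2+\log n)$, or with diameter $O(\log_k n)$ and lightness $O(k^2+k\log_k n)$.

For random point sets in $\mathbb R^d$, $d\ge2$, the construction has degree $O(k)$, diameter $O(\log_{k+1}n)$ and, with high probability, the optimal lightness $O(k^{1+1/d})$.
\end{abstract}

\section{Introduction}
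Let $M=(P,\delta)$ be an $n$-point metric, and regard every graph on $P$ as weighted by $\delta$. A path between $p$ and $q$ of weight at most $t\cdot\delta(p,q)$ is a \emph{$t$-spanner path}, and a graph that contains such a path for every pair is a \emph{$t$-spanner}. The quality of a spanner $G$ is measured by its \emph{size} (number of edges), its maximum \emph{degree}, its \emph{lightness} $\omega(G)/\omega(MST(M))$, where $\omega$ denotes total weight, and its \emph{(hop-)diameter}. We say that $G$ is a \emph{$k$-fault-tolerant ($k$-FT) $t$-spanner with diameter $h$} if, for every set $F$ of at most $k$ points, any two points of $P\setminus F$ are joined in $G\setminus F$ by a $t$-spanner path with at most $h$ edges. We study the case $t=1+\eps$ in doubling metrics.\footnote{A metric has \emph{doubling dimension} at most $d$ if each of its balls is covered by $2^d$ balls of half the radius. It is \emph{doubling} if $d=O(1)$. Point sets in Euclidean space of constant dimension are examples.}

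In STOC'95 Arya et al.\ \cite{ADMSS95} conjectured that, in the absence of faults, constant degree can be combined with logarithmic diameter and lightness. Elkin and Solomon \cite{ES13} proved this, and extended it to a tight tradeoff for all diameters between $\alpha(n)$ and $\log n$, where $\alpha$ is the inverse Ackermann function. Bhore and Milenkovi\'c \cite{BM25} recently refined the relation between lightness and small diameters, without bounding the degree.

FT spanners were introduced by Levcopoulos et al.\ \cite{LNS98}. They require degree $\Omega(k)$ and lightness $\Omega(k^2)$, and Czumaj and Zhao \cite{CZ03} attained both bounds in Euclidean space. Chan et al.\ \cite{CLN12} obtained diameter $O(\log n)$ in doubling metrics, with degree $O(k^2)$ and lightness $O(k^3\log n)$. Solomon \cite{Sol12} improved the lightness to $O(k^2\log n)$, in time $O(n\log n+k^2n)$; see also \cite{CLNS13}. The best subsequent constructions that we know of both have degree $O(k)$ and take $O(n\log n+kn)$ time. That of Solomon \cite{Sol14} has diameter $O(\log n)$ and lightness $O(k^2+k\log n)$. That of Le, Solomon and Than \cite{LST23} has lightness $O(k^2)$ and no guarantee on the diameter. Both papers point out that a gap remains; the target identified in \cite{Sol14} is degree $O(k)$, diameter $O(\log_k n)$ and lightness $O(k^2+k\log_k n)$. For very small diameters, Chan et al.\ \cite{CLN12a} obtained diameter $O(h)$ with $O(kn\alpha_h(n))$ edges, with no bound on the degree or lightness.\footnote{The functions $\alpha_h$ form the inverse Ackermann hierarchy: $\alpha_2(n)=\lceil\log n\rceil$, $\alpha_3(n)=\lceil\log\log n\rceil$, $\alpha_4(n)=\log^*n$, and $\alpha_{2\alpha(n)+2}(n)\le4$; see \cite{Sol11}. We take their values to be at least $1$.}

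In this work we give the complete tradeoff. Write
\[
\psi(h)=h\cdot n^{1/h}\ \text{ if } h\le\log n,\qquad
\psi(h)=\frac{\log n}{\log(2h/\log n)}\ \text{ if } h>\log n .
\]
Our main result (Theorem \ref{main}) is that for all integers $1\le k\le n-2$ and $2\le h\le n$, one can build in $O(n\log n+kn)$ time a $k$-FT $(1+\eps)$-spanner with
\[
\text{diameter } O(h),\quad \text{degree } O(k+n^{1/h}),\quad
\text{size } O(kn+n\alpha_h(n)),\quad \text{lightness } O(k^2+\psi(h)).
\]
In each sum, the first term is necessary for tolerating $k$ faults at any diameter, and the second is necessary for diameter $h$ even without faults. Taking $h\approx\log n$ improves the lightness of \cite{Sol14} to $O(k^2+\log n)$. Taking $h\approx\log_k n$, for $k\ge2$, attains the target of \cite{Sol14}. Taking $h=n$ recovers the bounds of \cite{LST23}. As in \cite{ES13}, tightness is up to a constant factor in every parameter, including the diameter, and we do not optimize these constants. Some constant factor in the diameter is unavoidable, since a constant diameter of exactly $h$ forces lightness $\Omega(n^{2/h})$ \cite{BM25}.

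For random point sets in $\mathbb R^d$, $d\ge2$, Solomon \cite{Sol12} obtained degree $O(k^2)$, diameter $O(\log n)$ and lightness $O(k^2)$. We improve these to $O(k)$, $O(\log_{k+1}n)$ and $O(k^{1+1/d})$ (Theorem \ref{random}).

\head{1.1 ~Our and Previous Techniques.}
We gather the points into $O(n/k)$ groups of size $\Theta(k)$ and treat each group as one point of a new doubling metric. An edge between two groups is realized by a matching. A full matching, which we call a \emph{thick} edge, cannot be destroyed by $k$ faults. Such matchings, and the replacement of overloaded points by nearby ones, come from \cite{Sol14}. Our rule for forming groups is also related to the degree reductions of \cite{CGMZ05,CLN12a}. Making all edges thick multiplies the lightness by $k$, which is the origin of the term $k\log n$ in \cite{Sol14}.

The main new idea is that most edges may be allowed to fail. We divide the distance scales into $O(k)$ \emph{bands}, and place a thick spanner of constant lightness only at the bottom of each band. These spanners have total lightness $O(k^2)$ and preserve all distances, but their paths may have many edges. The other edges of a band are \emph{thin}, and serve only to reduce the number of hops. We show that the faults split the points of a band into few classes, such that the thin routes within each class are intact. Hence any thick path can be shortcut so that it visits each class once. A fault then causes detours within its own band only, and $k$ such detours cost no more than one trip through all the bands.

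Several other ingredients are borrowed. A light spanner is used to guide an FT construction in \cite{LST23}. Applying a spanner construction at each scale and deleting its long edges is due to \cite{CDNS92,ES13}. The observation that the smallest scales can be shortcut without regard to weight is used in \cite{CLN12,Sol12}, and parallel copies of a net-tree appear in \cite{CLN12a,CLN12}.

Throughout, $\eps\in(0,1/4]$ and the bound $d\ge1$ on the doubling dimension are given constants, and $\lambda=200/\eps$. The $O$-notation hides factors depending on them, except in the stretch analyses, where the hidden constants are absolute. Thus stretch $1+O(\eps)$ becomes $1+\eps$ after rescaling $\eps$. Logarithms are binary, balls $B(\cdot,\cdot)$ are closed, and loops are ignored. Distance queries, arithmetic operations and $\lfloor\log x\rfloor$ take constant time.

\section{The Basic Spanner Construction}\label{basic}
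In this section we fix a net-tree and build a spanner that is neither light nor fault-tolerant. The arguments adapt those of \cite{ADMSS95,GGN04,CGMZ05,HM06,GR08,SE10}; we include them because we need these particular forms.

We use two known theorems. A \emph{shortcut} of a path is a subsequence of its vertices with the same endpoints.

\begin{theorem}[\cite{FS20}, building on \cite{Got15}]\label{light}
For any $n$-point doubling metric, a $(1+\eps)$-spanner with degree $O(1)$ and lightness $O(1)$ can be built in $O(n\log n)$ time.
\end{theorem}

\begin{theorem}[\cite{Chaz87,AS87,Sol11}]\label{tree}
For any $n$-vertex tree and any integer $h\ge2$, one can build in $O(n\alpha_h(n))$ time a graph on its vertices that has $O(n\alpha_h(n))$ edges and contains an $O(h)$-edge shortcut of every path of the tree.
\end{theorem}

We also use two standard facts. First, a ball of radius $tr$, $t\ge1$, contains $O(t^d)$ points with pairwise distances greater than $r$ (\emph{packing}). Second, every subset of $P$ is doubling and has a tour of weight at most $2\omega(MST(M))$.

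Let $r_i=8^i$ for $i\in\mathbb Z$. Put $P_i=P$ when $r_i$ is less than the minimum distance. Otherwise let $P_i$ be a maximal subset of $P_{i-1}$ with pairwise distances greater than $r_i$. A \emph{node} of level $i$ is a pair $x=(u,i)$ with $u\in P_i$. Its \emph{net point} is $u$ and its \emph{radius} is $\rad(x)=r_i$. Distances to a node are measured to its net point. The \emph{parent} of $x$ is a \emph{nearest} node of level $i+1$; it lies within $r_{i+1}$ of $x$. Every point thus has one ancestor at each level. The \emph{cluster} $C(x)$ is the set of points that have $x$ as an ancestor. The \emph{root} is the lowest node whose cluster is $P$.

The nodes with a given cluster $C$ form a vertical path, the \emph{chain} of $C$. The distinct clusters, ordered by inclusion, form the \emph{cluster tree}. It has fewer than $2n$ vertices and, by packing, degree $O(1)$. Two distinct nodes of level $i$ are \emph{$\kappa$-neighbors} if their distance is at most $\kappa r_i$.

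\begin{lemma}\label{net}
Let $\kappa\ge8$ be a constant.
\begin{enumerate}
\item $B(x,\frac14\rad(x))\subseteq C(x)\subseteq B(x,\frac87\rad(x))$. In particular, any two points of $C(x)$ are within distance $3\rad(x)$.
\item Nodes with pairwise disjoint clusters, none of them above the root, have total radius $O(\omega(MST(M)))$.
\item All nodes of a chain have the same net point, and only $O(1)$ of them have a $\kappa$-neighbor.
\item Each cluster can be assigned one of its points as a \emph{host}, so that every point hosts at most two clusters.
\item The cluster tree, the range of levels of each chain, the hosts, and all pairs of $\kappa$-neighbors can be computed in $O(n\log n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A point is within $\sum_{j\le i}r_j=8r_i/7$ of its level-$i$ ancestor. If it is within $r_i/4$ of a level-$i$ node $x$, then its level-$(i-1)$ ancestor is within $r_i/4+r_i/7<r_i/2$ of $x$, and so has parent $x$.

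(2) By (1), any two such nodes satisfy $\delta(x,y)>(\rad(x)+\rad(y))/8$. Sum this along a tour of their net points. For a single node, note that the cluster of a child of the root is not $P$, so by (1) the root has radius $O(\omega(MST(M)))$.

(3) A level-$i$ cluster contains exactly one point of $P_i$, which gives the first claim. Suppose that the chain of $x$ continues for $\lceil\log_8 4\kappa\rceil$ more levels. Then $C(x)\supseteq B(x,\kappa\rad(x))$ by (1), so $x$ has no $\kappa$-neighbor.

(4) Order the children in the cluster tree. A singleton is hosted by its point, and any other cluster by the leftmost leaf below its second child. No leaf is chosen twice by the latter rule.

(5) Take a $2$-spanner with $O(n)$ edges from Theorem \ref{light}, and sort its edges. Proceed upwards through the levels. At level $i$, maintain the simple graph $S_i$ obtained from the edges of length at most $2\kappa r_i$ by contracting the level-$i$ clusters. Adjacent nodes of $S_i$ are $(2\kappa+3)$-neighbors. Hence $S_i$ has degree $O(1)$, and by (3) the graphs $S_i$ have $O(n)$ non-isolated vertices in total. A $2$-spanner path from $x$ to a $\kappa$-neighbor meets only clusters of nodes within $(2\kappa+2)r_i$ of $x$. So a search of $S_i$ restricted to these nodes finds all $\kappa$-neighbors of $x$ in constant time. These lists suffice to choose $P_{i+1}$ greedily and to assign nearest parents, and isolated nodes need no work. When $S_i$ has no edges, we jump to the level at which the next spanner edge enters. The clusters of its endpoints are found in $O(\log n)$ time by union-find.
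\end{proof}

Next we add a degree bound to Theorem \ref{tree}, by the method of \cite{SE10}.

\begin{lemma}\label{short}
For a tree of degree $O(1)$ and integers $h,\rho\ge2$, Theorem \ref{tree} holds with a graph of degree $O(\rho)$, shortcuts with $O(h+\log_\rho n)$ edges, and time $O(n\log n)$.
\end{lemma}
\begin{proof}
Root the tree and keep all its edges. A \emph{door} of a subtree $Q$ is a vertex of $Q$ with a neighbor outside $Q$. We recursively process subtrees with at most two doors, starting with the whole tree. Scanning $Q$ bottom-up, select at most $\rho$ vertices whose removal leaves components of size at most $|Q|/\rho$. Add the doors and the top vertex of $Q$, and close the set under least common ancestors. The resulting set $S_Q$ has $O(\rho)$ vertices. Join each of them to the doors of $Q$. Apply Theorem \ref{tree} to the tree on $S_Q$ in which each vertex is a child of its nearest proper ancestor in $S_Q$. A component of $Q\setminus S_Q$ is left by one upward edge and at most one downward edge, so it has at most two doors, and we recurse on it.

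The sets $S_Q$ partition the vertices, every added edge lies within one of them, and the recursion has depth $O(1+\log_\rho n)$. The bounds on size, degree and time follow.

Consider a path from a vertex of $Q$ to a door of $Q$. Its part before the first vertex of $S_Q$, if nonempty, ends at a door of a component of $Q\setminus S_Q$, and two more edges complete a shortcut. By induction, the path has a shortcut with two edges per level of the recursion. For an arbitrary path, let $Q$ be the last subtree containing it; then the path meets $S_Q$. Treat the parts before its first and after its last vertex of $S_Q$ as above, and the middle part by Theorem \ref{tree}.
\end{proof}

Apply Lemma \ref{short} to the cluster tree, and replace each cluster by its host. In addition, join the hosts of $C(x)$ and $C(y)$ for all $\lambda$-neighbors $x,y$. By Lemma \ref{net}, the resulting graph has $O(n\alpha_h(n))$ edges and degree $O(\rho)$.

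For $p\ne q$, let $i$ be the lowest level at which their ancestors $x,y$ satisfy $\delta(x,y)\le\lambda r_i$. Minimality gives $\delta(p,q)>(\lambda-3)r_i/8>3r_i$, so $x$ and $y$ are distinct $\lambda$-neighbors. Walk from $p$ through the hosts of its clusters up to $C(x)$, cross to the host of $C(y)$, and descend to $q$. This walk has weight at most $\delta(p,q)+6r_i+2\sum_{j\le i}3r_j\le\delta(p,q)+14r_i\le(1+\eps)\delta(p,q)$. Replacing its two vertical parts by their shortcuts does not increase its weight. We have proved the following.

\begin{theorem}\label{basicthm}
For any $n$-point doubling metric and integers $h,\rho\ge2$, a $(1+\eps)$-spanner with $O(n\alpha_h(n))$ edges, degree $O(\rho)$ and diameter $O(h+\log_\rho n)$ can be built in $O(n\log n)$ time.
\end{theorem}

\section{The Colored Spanner Construction}\label{colored}
In this section we solve the problem in a model where every point has $b$ copies, one of each color, and a path may switch between copies for free.

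Let $(Y,\delta)$ be a metric of doubling dimension at most $d$ with $N\le n$ points, and let $b\ge2$. We may assume $N\ge2$. In a \emph{$b$-colored graph} on $Y$, each edge is present in some of the colors $1,\ldots,b$. Size and weight count an edge once for each of its colors. The degree is the maximum degree within one color. A \emph{failure set} consists of fewer than $b$ pairs $(x,c)$, meaning that point $x$ fails in color $c$. An edge \emph{survives} if it is present in a color in which neither endpoint fails. The graph is a \emph{$b$-colored $t$-spanner with diameter $h$} if, for every failure set, any two points of $Y$ are joined by a $t$-spanner path of at most $h$ surviving edges. An edge present in all colors is \emph{thick}; thick edges always survive.

\head{3.1 ~Floors and Bands.}
The construction has parameters $\beta,\Delta,\rho,h_0,m$, which are chosen in Section 3.3. Here $\beta\ge16\lambda$ is a power of $8$, $\Delta\ge1$, and $1\le m\le b$. Put
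\[
J_0=\lceil\log_\beta n\rceil,\qquad K=\min\{b,J_0\},\qquad T=\lceil J_0/K\rceil,\qquad J=KT\le2J_0 .
\]
Either $K=b$ or $T=1$, and so $bT\le b+J$.

Build the net-tree of $Y$. From a $2$-spanner compute a number $W$ with $\omega(MST(Y))\le W\le2\omega(MST(Y))$. Let $\sigma_0$ be the power of $8$ in $[\Delta W/N,8\Delta W/N)$, and let $\sigma_j=\sigma_0\beta^j$. Note that $\sigma_J\ge W$. \emph{Floor $j$} is the level of radius $\sigma_j$. For $0\le t<K$, \emph{band $t$} consists of floors $tT,\ldots,(t+1)T-1$.

For $p\in Y$, let $p_j$ be the host of the floor-$j$ cluster containing $p$. Then $\delta(p,p_j)\le3\sigma_j$ and $\delta(p_j,p_{j+1})\le3\sigma_{j+1}$. Put $Y_j=\{p_j:p\in Y\}$ and $Z_j=Y_j\cup Y_{j+1}$. By packing, a ball of radius $O(\sigma_{j+1})$ contains $O(\beta^d)$ points of $Z_j$. Floors with $|Y_j|=1$ will contribute no edges, and we omit them from all sums. For the other floors, Lemma \ref{net}(2) gives
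\begin{equation}\label{count}
|Y_j|\sigma_j=O(W),\qquad\text{and hence}\qquad \sum_{j\ge0}|Y_j|=O(N/\Delta).
\end{equation}

For $0\le j<J$ we define a \emph{floor graph} $G_j$ on $Z_j$, in one of two variants.
\begin{itemize}
\item \emph{Complete variant.} Join all pairs at distance at most $\lambda\sigma_{j+1}$. Put $\Delta=\beta^d$, $\gamma=\beta^{d+1}$ and $\eta=1$.
\item \emph{Light variant.} Apply Theorem \ref{light} to $Z_j$, and delete the edges longer than $2\lambda\sigma_{j+1}$. Put $\Delta=\gamma=1$ and $\eta=\beta^d$.
\end{itemize}
In both variants $G_j$ has degree $O(\Delta)$ and weight $O(\gamma W)$, and its edges have length at most $2\lambda\sigma_{j+1}$. Moreover, any two points of $Z_j$ within distance $\lambda\sigma_{j+1}$ are joined in $G_j$ by a $(1+\eps)$-spanner path with $O(\eta)$ edges. In the light variant, this holds because a simple $(1+\eps)$-spanner path between them stays in a ball of radius $2\lambda\sigma_{j+1}$.

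\begin{lemma}\label{spread}
Every point is a non-isolated vertex of at most $8$ floor graphs.
\end{lemma}
\begin{proof}
Let $(u,v)$ be an edge of $G_j$, and let $C$ be a cluster on floor $j$ or $j+1$ that is hosted by $u$. Suppose that $C$ occurs on all three floors $j,j+1,j+2$. As $v$ hosts a different cluster on floor $j$ or $j+1$, we have $v\notin C$. But $v$ is within $2\sigma_j+2\lambda\sigma_{j+1}\le\sigma_{j+2}/4$ of the net point of $C$, contradicting Lemma \ref{net}(1). Hence the interval of floors on which $C$ occurs has an endpoint in $\{j,j+1\}$. This leaves at most four values of $j$ for each of the two clusters that $u$ may host.
\end{proof}

The colored graph has three kinds of edges.
\begin{enumerate}
\item \emph{Low edges.} Apply Theorem \ref{basicthm} to $Y$ with parameters $h_0$ and $\rho$, and keep the edges of length at most $\lambda\sigma_0$. These edges are thick.
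\item \emph{Band edges.} For each band $t$, take the spanner $L_t$ of Theorem \ref{light} for $Y_{tT}$, and a \emph{link} $(v,v_{tT})$ for every $v\in Y_{(t+1)T}$. These edges are thick.
\item \emph{Thin edges.} Take the edges of $G_0,\ldots,G_{J-1}$, in colors $1,\ldots,m$ only.
\end{enumerate}

There are $O(\rho N)$ distinct low edges, each of length $O(\Delta W/N)$. A cluster on floor $tT$ contains at most one point of $Y_{(t+1)T}$. Hence the links of a band have degree $O(1)$ and, by (\ref{count}), weight $O(W)$ in each color; the same holds for $L_t$. Together with (\ref{count}) and Lemma \ref{spread}, this shows that the colored graph has
\begin{equation}\label{cost}
\text{size } O(bN\alpha_{h_0}(n)),\qquad \text{degree } O(\rho+K+\Delta),\qquad \text{weight } O(b\rho\Delta+bK+mJ\gamma)\cdot W .
\end{equation}

The sets $Y_j$ are read off the chains. Clusters are intervals in the order of the leaves, so $v_j$ is found from $v$ by binary search. By (\ref{count}), all applications of Theorem \ref{light} take $O(N\log n)$ time together. In the complete variant, we compare each point of $Z_j$ with the $O(\Delta)$ points of $Z_j$ whose ancestors on floor $j+1$ are equal to, or $(\lambda+3)$-neighbors of, its own. The running time is therefore $O(N\log n+bN\alpha_{h_0}(n))$.

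\head{3.2 ~Stretch and Diameter.}
Fix a failure set, and choose a color $c\le m$ in which at most $f=\lfloor(b-1)/m\rfloor$ points fail. A \emph{hazard} is a pair $(z,i)$ such that $z$ fails in color $c$ and is non-isolated in $G_i$. Let $f_t$ be the number of hazards whose floor $i$ belongs to band $t$. By Lemma \ref{spread}, $\sum_t f_t\le8f$. The next lemma is the heart of the proof.

\begin{lemma}\label{band}
Let $a=tT$ and $a'=a+T$, where $0\le t<K$. Any $u,v\in Y_a$ with $\delta(u,v)\le\lambda\sigma_{a'}/4$ are joined by a walk of $O((1+\beta^df_t)T\eta)$ surviving edges, whose weight is at most $(1+O(\eps))\delta(u,v)$.
\end{lemma}
\begin{proof}
We first define a \emph{route} of thin edges between any $x,y\in Y_a$ with $D=\delta(x,y)\le\lambda\sigma_{a'}/2$. Let $j$ be the highest floor of the band with $\sigma_j\le\eps D$, or $j=a$ if there is none. Either $j=a'-1$ or $D<\sigma_{j+1}/\eps$. In both cases $\delta(x_j,y_j)\le D+6\sigma_j\le\lambda\sigma_{j+1}$. The route visits
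\[
x=x_a,\ x_{a+1},\ \ldots,\ x_j,\ y_j,\ \ldots,\ y_{a+1},\ y_a=y .
\]
Between floors $i$ and $i+1$ it follows a $(1+\eps)$-spanner path of $G_i$, and from $x_j$ to $y_j$ it follows one of $G_j$. It has $O(T\eta)$ edges. Its weight is at most $(1+\eps)D$ if $j=a$, and at most $(1+\eps)(D+O(\sigma_j))=(1+O(\eps))D$ otherwise. Every vertex that it uses in $G_i$ lies within $3\lambda\sigma_{i+1}$ of $x$ or of $y$.

Say that a hazard $(z,i)$ of band $t$ \emph{threatens} a point $x$ if $\delta(x,z)\le3\lambda\sigma_{i+1}$. The route survives unless $x$ or $y$ is threatened by a hazard on one of the floors $a,\ldots,j$.

We now partition $Y_a$ into \emph{classes}. The points that are not threatened form one class. Any other point $x$ belongs to the class labeled $(i,x_i)$, where $i$ is the lowest floor of a hazard that threatens $x$. If $(z,i)$ threatens $x$, then $x_i$ is within $4\lambda\sigma_{i+1}$ of $z$. Thus each hazard accounts for $O(\beta^d)$ labels, and there are $O(1+\beta^df_t)$ classes.

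We claim that the route between two distinct points $x,y$ of the same class survives. This is clear if they are not threatened. Otherwise their label is $(i,x_i)=(i,y_i)$, so they lie in the same floor-$i$ cluster. Distinct points of $Y_a$ lie in distinct floor-$a$ clusters, so $i>a$. Also $\eps D\le3\eps\sigma_i<\sigma_i$. Hence $j<i$, and by the minimality of $i$ no hazard on floors $a,\ldots,j$ threatens $x$ or $y$. This proves the claim.

Finally, let $\Pi$ be a $(1+\eps)$-spanner path from $u$ to $v$ in $L_t$. Its edges are thick, and any two of its vertices are within distance $\lambda\sigma_{a'}/2$. Start at $u$. From the current vertex, take the route to the last vertex of $\Pi$ in the same class, staying in place if these coincide. Unless $v$ has been reached, traverse the next edge of $\Pi$, and repeat. No class is used twice, which bounds the number of edges. Each route weighs at most $1+O(\eps)$ times the subpath that it replaces, which bounds the weight.
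\end{proof}

Consider any $p,q\in Y$, and let $D=\delta(p,q)$. If $D\le\sigma_0/\eps$, the path given by Theorem \ref{basicthm} consists of low edges, and we use it. Otherwise let $t$ be the largest index with $\sigma_{tT}\le\eps D$. Since $\sigma_J\ge W\ge D$, we have $t<K$.

Go from $p$ to $p_0$ along low edges; this is possible since $\delta(p,p_0)\le3\sigma_0$. Then, for $s=0,\ldots,t-1$, go from $p_{sT}$ to $w=p_{(s+1)T}$ as follows. The points $p_{sT}$ and $w_{sT}$ lie in one cluster on floor $(s+1)T$, so their distance is at most $3\sigma_{(s+1)T}$. Join them by Lemma \ref{band}, and take the link from $w_{sT}$ to $w$. We reach $p_{tT}$ by a walk of weight $O(\sigma_{tT})=O(\eps D)$. In the same way we reach $q_{tT}$ from $q$. Lemma \ref{band} also joins these two points, because
\[
\delta(p_{tT},q_{tT})\le D+6\sigma_{tT}\le(1/\eps+6)\,\sigma_{(t+1)T}\le\lambda\sigma_{(t+1)T}/4 .
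\]
The whole walk has weight at most $(1+O(\eps))D$, and it applies Lemma \ref{band} at most twice in each band. Its number of edges is therefore
\begin{equation}\label{hops}
O\bigl(h_0+\log_\rho n+J\eta+\beta^dfT\eta\bigr).
\end{equation}

\head{3.3 ~Choosing the Parameters.}
Suppose first that $2\le h\le\log n$. Use the complete variant, and let $\beta$ be the least power of $8$ that is at least $\max\{16\lambda,\,n^{1/((4d+2)h)}\}$. Then $J=O(h)$ and $\beta^{4d+2}=O(n^{1/h})$. Put $h_0=h$, $\rho=\beta$ and $m=\min\{b,\lceil\beta^db/K\rceil\}$. If $m=b$ then $f=0$, and otherwise $f\le K/\beta^d$. So (\ref{hops}) is $O(h)$. Moreover, $mJ\le2\beta^dbT\le2\beta^d(b+J)$. By (\ref{cost}), the degree is $O(b+n^{1/h})$ and the lightness is
\[
O\bigl(b^2+(b+J)\beta^{2d+1}\bigr)=O\bigl(b^2+\beta^{4d+2}+J\beta^{2d+1}\bigr)=O(b^2+hn^{1/h}).
\]

Now suppose that $\log n<h\le n$. Use the light variant, and let $\beta$ be the least power of $8$ that is at least $\max\{16\lambda,\,(2h/\log n)^{1/(2d)}\}$. Then $\beta^{2d}=O(h/\log n)$ and $J=O(1+\psi(h))=O(\log n)$. Put $h_0=2\alpha(n)+2$, $\rho=2$ and $m=\lceil b/K\rceil$. Since $f\le K$, (\ref{hops}) is $O(\log n+J\beta^{2d})=O(h)$. Since $mJ\le2bT\le2(b+J)$, (\ref{cost}) gives size $O(bN)$, degree $O(b)$ and lightness $O(b^2+\psi(h))$.

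\begin{theorem}\label{colthm}
For any doubling metric with $N\le n$ points and integers $b\ge2$ and $2\le h\le n$, a $b$-colored $(1+\eps)$-spanner with diameter $O(h)$, size $O(bN\alpha_h(n))$, degree $O(b+n^{1/h})$ and lightness $O(b^2+\psi(h))$ can be built in $O(N\log n+bN\alpha_h(n))$ time.
\end{theorem}

\section{The Fault-Tolerant Spanner Construction}\label{FT}
In this section we reduce FT spanners to colored spanners. The copies of a point will be the members of a group of $b=\Theta(k)$ points of $P$.

Build the net-tree of $M=(P,\delta)$, and put $\tau=\lceil\log_8 18\lambda\rceil$. By packing, there is an integer constant $\mu$ such that, for every point $p$, any $\tau+1$ consecutive levels contain fewer than $\mu$ nodes $y$ with $\delta(p,y)\le9\lambda\rad(y)$. Set $b=\mu k+1$. If $n<b$, the complete graph has degree $O(k)$ and lightness $O(k^2)$, and we are done. So assume $n\ge b$.

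\head{4.1 ~Forming the Groups.}
A node $x$ is \emph{large} if $|C(x)|\ge b$, and \emph{small} otherwise. It is \emph{dense} if some large node of its level, possibly $x$ itself, is within $3\rad(x)$ of it. The parent of a dense node is dense, since $3r_i+2r_{i+1}\le3r_{i+1}$. The root is dense, and nodes of sufficiently low level are not. Let $\ell(p)$ be the lowest level at which the ancestor of $p$ is dense, and call the ancestor of $p$ at level $\ell(p)-1$ its \emph{cell}. Cells are small, and their clusters partition $P$. By Lemma \ref{net}(2),
\begin{equation}\label{cells}
\sum_{\text{cells }x}\rad(x)=O(\omega(MST(M))),\qquad\text{and so}\qquad\sum_{p\in P}r_{\ell(p)}=O(b)\cdot\omega(MST(M)).
\end{equation}

\begin{lemma}\label{dense}
For every point $p$ and every level $i$, the following hold.
\begin{enumerate}
\item If $i\ge\ell(p)$, then a large node of level $i$ lies within $5r_i$ of $p$.
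\item If a large node of level $i$ lies within $9\lambda r_i$ of $p$, then $\ell(p)\le i+\tau$.
\item A ball of radius $O(r_i)$ contains $O(b)$ points $q$ with $\ell(q)\ge i$.
\item The ball $B(p,r_{\ell(p)}/16)$ contains $O(b)$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The level-$i$ ancestor of $p$ is dense, and $8/7+3\le5$. (2) At level $j=i+\tau$, the ancestors of $p$ and of the large node are within $16r_j/7+9\lambda r_i\le3r_j$ of each other. (3) The level-$(i-1)$ ancestors of these points are small, and by packing there are $O(1)$ of them. (4) Let $x$ be the cell of $p$; the ball has radius $\rad(x)/2$. A node of the level of $x$ whose cluster meets the ball is within $(16/7+1/2)\rad(x)\le3\rad(x)$ of $x$. There are $O(1)$ such nodes, and all are small because $x$ is not dense.
\end{proof}

A \emph{request} is a pair $(p,y)$, where $y$ is a large node of level at most $\ell(p)$ and $\delta(p,y)\le9\lambda\rad(y)$. By Lemma \ref{dense}(2), the level of $y$ is at least $\ell(p)-\tau$, so each point makes fewer than $\mu$ requests. By Lemma \ref{dense}(3), each node receives at most $\nu b$ requests, for some constant $\nu$.

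\begin{lemma}\label{groups}
There is a set $Y$ of nodes, none above the root, and a \emph{group} $g(z)\subseteq B(z,2\rad(z))$ of exactly $b$ points for each $z\in Y$, with the following properties.
\begin{enumerate}
\item Each request $(p,y)$ is \emph{served} by one group $g(z)$, where $z$ is $y$ or a descendant of $y$. Each group serves $O(b)$ requests.
\item Each point belongs to at most $\mu$ groups. In particular, $|Y|\le\mu n/b\le n$.
\item $\sum_{z\in Y}\rad(z)=O(\omega(MST(M)))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let every large node that has large children choose one of them. This partitions the large nodes into vertical paths, each starting at a large node with no large child. At the first node of each path, create an \emph{initial} group from $b$ points of its cluster. Then scan the nodes of the path that have requests, from the bottom up, keeping a current group.

Suppose that, on reaching such a node $y$ of level $i$, the current group has already served at least $(\mu+\tau\nu)b$ requests. At least $\mu b$ of these were made at levels at most $i-\tau$, and they come from at least $b$ distinct points. Each of these points is within $9\lambda r_{i-\tau}+8r_i/7\le2r_i$ of $y$. We let $b$ of them form a new group $g(y)$, which becomes the current group. Whether or not a new group was formed, the current group then serves all requests to $y$.

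Let $Y$ be the set of nodes at which groups were created; no node gets two groups. A group serves fewer than $(\mu+\tau\nu+\nu)b$ requests, which proves (1). The initial groups come from disjoint clusters. A request can place its point only in the successor of the group that served it. This proves (2).

The nodes of the initial groups have total radius $O(\omega(MST(M)))$ by Lemma \ref{net}(2). Any other $z\in Y$ has a request $(p,z)$, and we charge $z$ to the cell $x$ of $p$. Then $\rad(z)=\Theta(\rad(x))$ and $\delta(x,z)=O(\rad(x))$. By packing, each cell is charged $O(1)$ times, and (3) follows from (\ref{cells}).
\end{proof}

For distinct $z,z'\in Y$ define
\[
\delta^*(z,z')=\delta(z,z')+4\rad(z)+4\rad(z'),
\]
and put $\delta^*(z,z)=0$. This is a metric. To see that it is doubling, consider a $\delta^*$-ball of radius $R$. Its members other than the center have radius at most $R/4$. Those of radius greater than $R/32$ lie on one level, and by packing there are $O(1)$ of them. The rest can be split into $O(1)$ sets in which the net points are within $R/4$ of each other. In each such set, all $\delta^*$-distances are at most $R/2$. Finally, a tour of the net points and Lemma \ref{groups}(3) show that $\omega(MST(Y,\delta^*))=O(\omega(MST(M)))$.

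\head{4.2 ~The Spanner.}
Number the points of each group by $1,\ldots,b$. The spanner $H$ has four kinds of edges.
\begin{enumerate}
\item \emph{Direct edges} join $p$ and $q$ whenever $\delta(p,q)\le\lambda\cdot\min\{r_{\ell(p)},r_{\ell(q)}\}$.
\item \emph{Request edges} join $p$ to all points of each group that serves a request of $p$.
\item \emph{Clique edges} join any two points of the same group.
\item \emph{Matching edges} come from the $b$-colored spanner of Theorem \ref{colthm} for $(Y,\delta^*)$. If $(z,z')$ is present in color $c$, we join the $c$th points of $g(z)$ and $g(z')$.
\end{enumerate}

We first bound the degree, size and weight. A direct edge at $p$ leads either into $B(p,r_{\ell(p)}/16)$, or to a point $q\in B(p,\lambda r_{\ell(p)})$ with $\ell(q)\ge\ell(p)-\tau$. By Lemma \ref{dense}(3,4), there are $O(b)$ such edges. By Lemma \ref{groups}, the request edges and the clique edges also have degree $O(b)$. The direct edges at $p$ and the edges created by the requests of $p$ have length $O(r_{\ell(p)})$. The clique on $g(z)$ has weight $O(b^2\rad(z))$. By (\ref{cells}) and Lemma \ref{groups}(3), the first three kinds of edges have lightness $O(b^2)$.

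A matching edge has length at most $\delta(z,z')+2\rad(z)+2\rad(z')\le\delta^*(z,z')$. Each point is in at most $\mu$ groups, and $b|Y|=O(n)$. Hence the matching edges have size $O(n\alpha_h(n))$, degree $O(b+n^{1/h})$ and lightness $O(b^2+\psi(h))$.

Next we bound the running time. Apply Lemma \ref{net}(5) with $\kappa=10\lambda$. A point $p$ lies in fewer than $b$ distinct small clusters. So $\ell(p)$ is found in $O(b)$ time, by climbing the cluster tree to the first large cluster and inspecting the neighbor lists on the way. Every node requested by $p$ is an ancestor of $p$ or a $10\lambda$-neighbor of one, so the same climb finds the requests of $p$. If $(p,q)$ is a direct edge with $\ell(p)\le\ell(q)$, then the ancestor of $q$ at level $\ell(p)-1$ is small, and it is the cell of $p$ or a $10\lambda$-neighbor of that cell. So there are $O(b)$ candidates $q$ to test for each $p$. Once the $O(n)$ requests are sorted by level, the groups are formed in linear time. With Theorem \ref{colthm} and $\alpha_h(n)=O(\log n)$, the total is $O(n\log n+kn)$.

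It remains to bound the stretch and diameter. Let $|F|\le k$, and let $p,q\in P\setminus F$ with $\ell(q)\le\ell(p)$. Put $D=\delta(p,q)$. If $D\le\lambda r_{\ell(q)}$, then $(p,q)$ is a direct edge, so assume otherwise. By Lemma \ref{dense}(1), there is a request $(q,y')$ with $\rad(y')<D/\lambda$ and $\delta(q,y')\le5D/\lambda$.

We claim that there is a request $(p,y)$ such that $\rad(y)<D/\lambda$ and $y$ is within $5D/\lambda$ of $p$ or of $q$. If $D>\lambda r_{\ell(p)}$, this follows in the same way. Otherwise choose $i$ with $\lambda r_i<D\le\lambda r_{i+1}$, so that $\ell(q)\le i<\ell(p)$. Some large node $y$ of level $i$ is within $5r_i$ of $q$. Then $\delta(p,y)\le8\lambda r_i+5r_i\le9\lambda r_i$, and $(p,y)$ is the required request.

Let $g(z)$ and $g(z')$ serve $(p,y)$ and $(q,y')$. Both $z$ and $z'$ have radius $O(\eps D)$, and they are within $O(\eps D)$ of $y$ and $y'$, respectively. Therefore
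\[
\delta(p,z)+\delta^*(z,z')+\delta(z',q)\le(1+O(\eps))D .
\]
Recall that $p$ is joined to all of $g(z)$, and $q$ to all of $g(z')$. If $z=z'$, we go from $p$ to $q$ through any point of $g(z)\setminus F$. Otherwise, let $w\in Y$ fail in color $c$ if the $c$th point of $g(w)$ is in $F$. This failure set has at most $\mu k<b$ pairs. So the colored spanner has a $(1+\eps)$-spanner path from $z$ to $z'$ with $O(h)$ surviving edges. Each of them gives a matching edge that avoids $F$. Within each intermediate group $g(w)$, connect the two consecutive matching edges by a clique edge, of length at most $4\rad(w)$. The node $w$ adds at most $(2+4+2)\rad(w)$ to the weight of this walk, and it adds $8\rad(w)$ to the $\delta^*$-weight of the path. Hence the walk has weight at most $(1+\eps)\delta^*(z,z')$. Adding a request edge at each end, we obtain a walk from $p$ to $q$ in $H\setminus F$ with $O(h)$ edges and weight at most $(1+O(\eps))D$. This completes the proof of our main result.

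\begin{theorem}\label{main}
For any $n$-point doubling metric, any constant $\eps>0$, and any integers $1\le k\le n-2$ and $2\le h\le n$, one can build in $O(n\log n+kn)$ time a $k$-FT $(1+\eps)$-spanner with diameter $O(h)$, degree $O(k+n^{1/h})$, $O(n(k+\alpha_h(n)))$ edges and lightness $O(k^2+\psi(h))$.
\end{theorem}

\head{4.3 ~Tightness.}
The matching lower bounds are known. Consider any $k$-FT $(1+\eps)$-spanner with diameter $h$. Every vertex has at least $k+1$ neighbors, so the size is $\Omega(kn)$. Counting the vertices within $h$ hops of a point shows that the degree is also at least $n^{1/h}-1$. Le et al.\ \cite{LMS23} showed that, in the worst case, Euclidean $(1+\eps)$-spanners with diameter $h$ have $\Omega(n\alpha_h(n))$ edges.

For the lightness, take the points $1,\ldots,n$ on a line. The edges at each point weigh $\Omega(k^2)$, so the lightness is $\Omega(k^2)$; cf.\ \cite{CZ03}. For the same points, Dinitz et al.\ \cite{DES10} proved that diameter $h<\log n$ forces lightness $\Omega(hn^{1/h})$, and that diameter $h\ge\log n$ forces lightness $\Omega(\xi)$ for some $\xi$ with $h=\Omega(\xi n^{1/\xi})$. With $x=(\log n)/\xi$, the last relation reads $2^x/x=O(h/\log n)$. Hence $x=O(\log(2h/\log n))$, that is, $\xi=\Omega(\psi(h))$.

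\section{Random Point Sets}
In this section $d\ge2$ denotes a constant Euclidean dimension. We show that the spanner of Theorem \ref{main} is lighter for random points in $[0,1]^d$. Take $h=\max\{2,\lceil\log_{4k}n\rceil\}$. Then $n^{1/h}\le4k$, and $h\le\log n$ for $n\ge4$, so the complete variant of Section \ref{colored} is used. As in \cite{Sol12}, we bound the weight deterministically.

\begin{lemma}\label{cube}
For any $n$ points in $[0,1]^d$, the spanner $H$ has weight $O(k^{1+1/d}n^{1-1/d})$.
\end{lemma}
\begin{proof}
If $n<b$, the weight is $O(n^2)$, which suffices. Otherwise we use the following estimate. Suppose that, among $s$ positive numbers, at most $O(tr^{-d})$ exceed $r$, for every $r>0$. Then their sum is at most $\int_0^\infty\min\{s,O(tr^{-d})\}\,dr=O(t^{1/d}s^{1-1/d})$.

By a volume argument, each level $i$ up to the root has $O(r_i^{-d})$ nodes. Since cells are small, the estimate gives $\sum_p r_{\ell(p)}=O(b^{1/d}n^{1-1/d})$. So the direct edges and request edges satisfy the claimed bound. The estimate also shows that any $s$ nodes of $Y$ have total radius $O(s^{1-1/d})$. Writing $N=|Y|$, the clique edges thus weigh $O(b^2N^{1-1/d})$.

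Any $s$ points of the cube have a spanning tree of weight $O(s^{1-1/d})$ \cite{Few55}. Hence the same holds for any $s$ points of $(Y,\delta^*)$. In the notation of Section \ref{colored}, this gives $W=O(N^{1-1/d})$. Applied to the net points on floor $j$, it also gives $|Y_j|\sigma_j=O(|Y_j|^{1-1/d})$. As $|Y_j|=O(N/\beta^j)$ by (\ref{count}), we get $\sum_j|Y_j|\sigma_j=O(N^{1-1/d})$. Now $G_j$ has weight $O(\gamma|Y_j|\sigma_j)$, and we have $\rho\Delta=\gamma=O(n^{1/h})=O(b)$ and $K,m\le b$. So the low, band and thin edges weigh $O(b^2N^{1-1/d})$ in total. Since $N=O(n/b)$, the lemma follows.
\end{proof}

Let $V$ consist of $n$ independent uniform points of $[0,1]^d$, and let $1\le t<n$. Let $X$ count the pairs of points at distance at most $(ct/n)^{1/d}$, where the constant $c>0$ is small enough that a ball of this radius has volume at most $t/(4n)$. Then $\mathbb E X\le tn/8$. Disjoint pairs are independent, so $\mathrm{Var}\,X=O(n^2(t/n)+n^3(t/n)^2)=O(t^2n)$. By Chebyshev's inequality, $X\le tn/4$ with probability $1-O(1/n)$. In that event, every graph on $V$ with minimum degree at least $t$ has at least $tn/4$ longer edges, and so has weight $\Omega(t^{1+1/d}n^{1-1/d})$.

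The case $t=1$, together with \cite{Few55}, gives $\omega(MST(V))=\Theta(n^{1-1/d})$. The case $t=k+1$ applies to every $k$-FT spanner. Combining these with Lemma \ref{cube}, we obtain our last result.

\begin{theorem}\label{random}
Let $V$ consist of $n$ independent uniform points of $[0,1]^d$, where $d\ge2$ is constant, and let $1\le k\le n-2$. In $O(n\log n+kn)$ time one can build a $k$-FT $(1+\eps)$-spanner for $V$ with degree $O(k)$ and diameter $O(\log_{k+1}n)$. With probability $1-O(1/n)$, its lightness is $O(k^{1+1/d})$, and every $k$-FT spanner for $V$ has lightness $\Omega(k^{1+1/d})$.
\end{theorem}

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}

\bibitem{AS87} N.~Alon and B.~Schieber. Optimal preprocessing for answering on-line product queries. Technical report, Tel Aviv University, 1987.

\bibitem{ADMSS95} S.~Arya, G.~Das, D.~M. Mount, J.~S. Salowe, and M.~Smid. Euclidean spanners: short, thin, and lanky. In {\em STOC}, 1995.

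\bibitem{BM25} S.~Bhore and L.~Milenkovi\'c. Light spanners with small hop-diameter. In {\em ICALP}, 2025. arXiv:2505.04536.

\bibitem{CGMZ05} T.-H.~H. Chan, A.~Gupta, B.~M. Maggs, and S.~Zhou. On hierarchical routing in doubling metrics. In {\em SODA}, 2005.

\bibitem{CLN12a} T.-H.~H. Chan, M.~Li, and L.~Ning. Sparse fault-tolerant spanners for doubling metrics with bounded hop-diameter or degree. In {\em ICALP}, 2012.

\bibitem{CLN12} T.-H.~H. Chan, M.~Li, and L.~Ning. Incubators vs zombies: fault-tolerant, short, thin and lanky spanners for doubling metrics. arXiv:1207.0892, 2012.

\bibitem{CLNS13} T.-H.~H. Chan, M.~Li, L.~Ning, and S.~Solomon. New doubling spanners: better and simpler. In {\em ICALP}, 2013.

\bibitem{CDNS92} B.~Chandra, G.~Das, G.~Narasimhan, and J.~Soares. New sparseness results on graph spanners. In {\em SoCG}, 1992.

\bibitem{Chaz87} B.~Chazelle. Computing on a free tree via complexity-preserving mappings. {\em Algorithmica}, 2:337--361, 1987.

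\bibitem{CZ03} A.~Czumaj and H.~Zhao. Fault-tolerant geometric spanners. In {\em SoCG}, 2003.

\bibitem{DES10} Y.~Dinitz, M.~Elkin, and S.~Solomon. Low-light trees, and tight lower bounds for Euclidean spanners. {\em Discrete \& Computational Geometry}, 43(4):736--783, 2010. See also arXiv:0801.3581.

\bibitem{ES13} M.~Elkin and S.~Solomon. Optimal Euclidean spanners: really short, thin and lanky. In {\em STOC}, 2013. arXiv:1207.1831.

\bibitem{Few55} L.~Few. The shortest path and the shortest road through $n$ points. {\em Mathematika}, 2:141--144, 1955.

\bibitem{FS20} A.~Filtser and S.~Solomon. The greedy spanner is existentially optimal. {\em SIAM Journal on Computing}, 49(2):429--447, 2020.

\bibitem{GGN04} J.~Gao, L.~J. Guibas, and A.~Nguyen. Deformable spanners and applications. In {\em SoCG}, 2004.

\bibitem{Got15} L.~Gottlieb. A light metric spanner. In {\em FOCS}, 2015. arXiv:1505.03681.

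\bibitem{GR08} L.~Gottlieb and L.~Roditty. An optimal dynamic spanner for doubling metric spaces. In {\em ESA}, 2008.

\bibitem{HM06} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. {\em SIAM Journal on Computing}, 35(5):1148--1184, 2006.

\bibitem{LMS23} H.~Le, L.~Milenkovi\'c, and S.~Solomon. Sparse Euclidean spanners with optimal diameter: a general and robust lower bound via a concave inverse-Ackermann function. In {\em SoCG}, 2023.

\bibitem{LST23} H.~Le, S.~Solomon, and C.~Than. Optimal fault-tolerant spanners in Euclidean and doubling metrics: breaking the $\Omega(\log n)$ lightness barrier. In {\em FOCS}, 2023. arXiv:2306.11226.

\bibitem{LNS98} C.~Levcopoulos, G.~Narasimhan, and M.~Smid. Efficient algorithms for constructing fault-tolerant geometric spanners. In {\em STOC}, 1998.

\bibitem{Sol11} S.~Solomon. An optimal-time construction of sparse Euclidean spanners with tiny diameter. In {\em SODA}, 2011. arXiv:1005.4155.

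\bibitem{Sol12} S.~Solomon. Fault-tolerant spanners for doubling metrics: better and simpler. arXiv:1207.7040, 2012.

\bibitem{Sol14} S.~Solomon. From hierarchical partitions to hierarchical covers: optimal fault-tolerant spanners for doubling metrics. In {\em STOC}, 2014. arXiv:1304.8135.

\bibitem{SE10} S.~Solomon and M.~Elkin. Balancing degree, diameter and weight in Euclidean spanners. In {\em ESA}, 2010. arXiv:1108.6022.

\end{thebibliography}

\end{document}
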